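\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\U}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand\Re{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Zeros of derivatives of characteristic polynomials]{Optimal rates for the zeros of all derivatives of characteristic polynomials of Haar distributed matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the characteristic polynomial of an $n\times n$ Haar distributed matrix from a compact classical group. For every $1\le k<n$, we prove that the zeros of its $k$-th derivative follow an explicit law up to a Wasserstein error of order $\sqrt{\min\{k,n-k\}}\,\log(en/k)/n$. No configuration of $n-k$ points achieves a smaller order. Almost sure convergence follows, simultaneously in $k$. For $k=o(n)$, the distance to the uniform law on the unit circle is asymptotic to $(k/n)\log(n/k)$. For arbitrary polynomials with roots on the unit circle, we give a necessary and sufficient condition for the zeros of a derivative of order $o(n)$ to equidistribute.
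\end{abstract}

\maketitle

\section{Introduction}

By the Gauss--Lucas theorem, differentiation keeps the zeros of a polynomial inside their convex hull. The theorem says little about how the new zeros are distributed there. For a polynomial $f$, let $\mu_f$ be the probability measure which gives equal weight to each zero, counted with multiplicity, and set $\mu_f^{(k)}:=\mu_{f^{(k)}}$.

Suppose first that the $n$ roots of $p_n$ are independent with common law $\mu$. Following work of Pemantle and Rivin \cite{PR}, Kabluchko \cite{K} proved that $\mu^{(1)}_{p_n}\to\mu$ weakly in probability. Zhu \cite{Z} recently obtained almost sure convergence for all orders $k=o(n)$. When $k$ is proportional to $n$, the limit changes.

\begin{definition}[The measures $\nu_t$]
Let $\nu_0$ be the uniform probability measure on the unit circle. For $0<t<1$, let $\nu_t$ be the rotationally invariant probability measure with
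$$ \nu_t(\{|z|\le r\})=\frac{t}{1-t}\,\frac{r}{1-r},\qquad 0\le r\le 1-t. $$
\end{definition}

Feng and Yao \cite{FY} found $\nu_t$ as the limit for derivatives of order $k\sim tn$ of Kac polynomials. It is also the limit for independent roots with law $\nu_0$. This is a case of a conjecture of Hoskins and Kabluchko, proved by O'Rourke \cite{O2}; see also the independent work of Jalowy \cite{J}.

Our starting point is a result in which the roots are strongly dependent. We write $\Or(n)$, $\SO(n)$, $\U(n)$, and $\Sp(n)$ for the compact classical groups of $n\times n$ matrices, with $n$ even in the last case. For a matrix $M$, we write $\mu_M^{(k)}$ for $\mu_f^{(k)}$ with $f(z)=\det(zI-M)$.

\begin{theorem}[O'Rourke \cite{O}]\label{thm:O}
If $M_n$ has Haar distribution on $\Or(n)$, $\SO(n)$, $\U(n)$, or $\Sp(n)$, then $\mu^{(1)}_{M_n}\to\nu_0$ weakly in probability.
\end{theorem}

For $\U(n)$, the distances from the critical points to the circle on the scale $1/n$ are studied in \cite{Mez,DFF}. The problem of treating orders $k\sim tn$ for characteristic polynomials is raised in \cite{O2}.

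\section{Main Results}

We extend Theorem \ref{thm:O} to every order of differentiation and determine the rate of convergence up to constant factors.

\begin{definition}[Wasserstein distance]
For compactly supported probability measures on $\mathbb C$, let $W_1(\mu,\nu):=\sup\int\varphi\,d(\mu-\nu)$, where the supremum runs over all $1$-Lipschitz $\varphi:\mathbb C\to\mathbb R$.
\end{definition}

\subsection{Haar distributed matrices}

Throughout, $M_n$ has Haar distribution on one of the four groups above, and
$$ \eps_{n,k}:=\frac{\sqrt{\min\{k,n-k\}}}{n}\,\log\frac{en}{k}. $$

\begin{theorem}\label{thm:main}
For each $q\ge1$ there is a constant $C_q$ such that, for all $1\le k<n$,
\begin{equation}\label{eq:upper}
 \Big(\E\,W_1\big(\mu^{(k)}_{M_n},\nu_{k/n}\big)^q\Big)^{1/q}\le C_q\,\eps_{n,k}.
\end{equation}
Conversely, there is an absolute constant $c>0$ such that every polynomial $f$ of degree $n-k$ satisfies
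\begin{equation}\label{eq:lower}
 W_1(\mu_f,\nu_{k/n})\ge c\,\eps_{n,k}.
\end{equation}
\end{theorem}

The rate is $(\log n)/n$ for critical points and $n^{-1/2}$ for $k\sim tn$ with $0<t<1$. It is $O(n^{-1/2})$ uniformly in $k$. If only $N=o(n)$ zeros remain, the natural scale is $N/n$, and the error relative to that scale is $N^{-1/2}$.

Markov's inequality with large $q$ and the Borel--Cantelli lemma give the following consequence, for any joint law of the matrices $M_n$.

\begin{corollary}
Let $\delta>0$. Almost surely, for all large $n$ and all $1\le k<n$, we have $W_1(\mu^{(k)}_{M_n},\nu_{k/n})\le n^\delta\eps_{n,k}$. In particular, if $k_n\ge1$ and $k_n/n\to t\in[0,1)$, then $\mu^{(k_n)}_{M_n}\to\nu_t$ almost surely.
\end{corollary}

For the distance to $\nu_0$ we also find the constant. The case $k=1$ below gives the exact asymptotics in Theorem \ref{thm:O}.

\begin{theorem}\label{thm:constant}
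If $1\le k=k_n=o(n)$, then
$$ \frac{W_1(\mu^{(k)}_{M_n},\nu_0)}{(k/n)\log(n/k)}\longrightarrow1\qquad\text{in }L^1. $$
\end{theorem}

\subsection{General polynomials with roots on the unit circle}

In \cite{O}, Theorem \ref{thm:O} is derived from a sufficient condition which applies to any random roots on the circle. That condition can be replaced by an equivalence.

\begin{theorem}\label{thm:criterion}
Let $p_n(z)=\prod_{j=1}^n(z-x_j^{(n)})=\sum_l a_l^{(n)}z^l$, where the $x_j^{(n)}$ are random points on the unit circle, and let $1\le k_n=o(n)$. Then $\mu_{p_n}^{(k_n)}\to\nu_0$ in probability if and only if both of the following hold in probability:
\begin{enumerate}[(i)]
\item $\frac1n\sum_j (x_j^{(n)})^m\to0$ for every integer $m\ge1$;
\item $\frac1n\log\max_{l\ge k_n}2^{-l}|a_l^{(n)}|\to0$.
\end{enumerate}
The same equivalence holds for almost sure convergence.
\end{theorem}

We have $|a_1^{(n)}|=|\sum_jx_j^{(n)}|$, and we will see that (i) implies the upper bound in (ii). Thus, for $k_n=1$, the second anti-concentration hypothesis in \cite{O} is unnecessary, and the first may be weakened to $|\sum_jx_j^{(n)}|\ge e^{-o(n)}$. The example $z^n-1$ shows that (ii) cannot be omitted. Totik \cite{T} studies this type of exception for critical points and general supports.

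\subsection{Discussion and open problems}

For $k\sim tn$, the logarithmic potential of the zeros has unbounded fluctuations, so an estimate of its size alone would lose a logarithmic factor in \eqref{eq:upper}. We identify these fluctuations up to a bounded error (Lemma \ref{lem:sharp}). The main tool is a Khinchin-type inequality for the logarithm of an arbitrary linear functional of the characteristic polynomial (Lemma \ref{lem:functional}).

Several ideas come from earlier work. Logarithmic potentials are used as in \cite{K,O}, and the passage from potentials to transport is in the spirit of Sodin and Tsirelson \cite{ST}. The Gaussian limit in Lemma \ref{lem:limit} appears, for circular ensembles, in Chhaibi and Najnudel \cite{CN}. The link between the size of coefficients and critical multiplicative chaos goes back to Harper \cite{H}; Najnudel, Paquette, and Simm \cite{NPS} developed it for individual coefficients of characteristic polynomials. Small ball estimates are reduced to one-variable estimates in \cite{CW,NSV}, by a different method from ours.

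We do not determine whether $W_1(\mu^{(k)}_{M_n},\nu_{k/n})/\eps_{n,k}$ converges, nor the local limit of the zeros when $k\sim tn$.

\subsection{Organization}

Section \ref{sec:main} deduces Theorems \ref{thm:main} and \ref{thm:constant} from four lemmas. Section \ref{sec:criterion} proves one of them, together with Theorem \ref{thm:criterion}. The other three are proved in Section \ref{sec:lemmas}.

\subsection{Notation}

We write $z=re^{i\theta}$, $\D_r:=\{|z|<r\}$, and $d^2z$ for area measure. The mean and root mean square of $f$ on the circle of radius $r$ are $\bar f(r)$ and $[f]_r$. The norm of $L^q(\Prob)$ is $\|\cdot\|_q$, and estimates involving $q$ are asserted for every $2\le q<\infty$. The constants $c,C$ and those in $\lesssim$ and $\asymp$ depend at most on $q$.

For positive random variables, $Y\approx Y'$ means $\|\log(Y/Y')\|_q\lesssim1$. By Markov's inequality, a bound $\E Y^\delta\lesssim1$ for one fixed $\delta>0$ implies $\|\log_+Y\|_q\lesssim1$.

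\section{Proof of Theorems \ref{thm:main} and \ref{thm:constant}}\label{sec:main}

\subsection{A model for the characteristic polynomial}

We work with $p(z):=\det(I-zM_n^{-1})=\sum_la_lz^l$, which has the same roots as the characteristic polynomial. Note that $a_0=1$ and $|a_l|=|a_{n-l}|$. In the symplectic case put $D(z):=1-z^2$ and $n':=n+2$. Otherwise put $D:=1$ and $n':=n$.

Let $\alpha_0,\alpha_1,\dots$ be independent, with $\alpha_j$ the first coordinate of a uniform unit vector in $\mathbb C^{j+2}$ in the unitary case, and in $\mathbb R^{j+2}$ in the other cases. Thus $\E|\alpha_j|^2=1/(j+2)$. Starting from $\Phi_0=\Phi_0^*=1$, define
\begin{equation}\label{eq:szego}
 \Phi_{j+1}=z\Phi_j-\bar\alpha_j\Phi_j^*,\qquad \Phi^*_{j+1}=\Phi_j^*-\alpha_jz\Phi_j .
\end{equation}
This is the Szeg\H{o} recursion. We recall that $\Phi_j^*(z)=z^j\overline{\Phi_j(1/\bar z)}$, and that $\Phi_j^*\neq0$ and $|\Phi_j|\le|\Phi_j^*|$ on the closed unit disk.

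\begin{theorem}[Killip--Nenciu \cite{KN}; Killip--Kozhan \cite{KK}]
The polynomial $Dp$ has the law of
$$ Q_{n'}:=\Phi^*_{n'-1}-\eta z\Phi_{n'-1}. $$
Here $\eta$ is independent of $(\alpha_j)$. It is uniform on the circle for $\U(n)$, uniform on $\{\pm1\}$ for $\Or(n)$, equal to $(-1)^{n-1}$ for $\SO(n)$, and equal to $1$ for $\Sp(n)$.
\end{theorem}

We have listed the Verblunsky coefficients in reverse order, using \cite[Appendix B]{KN}. We have also used that, by the Weyl integration formula, the eigenvalues of $\Sp(n)$ have the law of the eigenvalues other than $\pm1$ of $\Or(n+2)\setminus\SO(n+2)$.

Replacing $\alpha_j$ by $w^{j+1}\alpha_j$ and $\eta$ by $w^{n'}\eta$, where $|w|=1$, turns $Q_{n'}(z)$ into $Q_{n'}(wz)$. Since the $\nu_t$ are rotationally invariant, we may take $\eta=1$ in the unitary case. For $\Or(n)$ we condition on $\eta$. From now on, $Dp=Q_{n'}$ with a deterministic $\eta\in\{\pm1\}$.

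\begin{lemma}\label{lem:limit}
Locally uniformly in $|z|<1$, the norms $\|\Phi_j^*(z)\|_q$ are bounded in $j$, and in $L^2$ we have $\Phi_j(z)\to0$ and $\Phi_j^*(z)\to\Phi_\infty^*(z)$, a random analytic function. The harmonic function $X:=\log|\Phi^*_\infty/D|$ has the law of
\begin{equation}\label{eq:X}
 \Re\sum_{j\ge1}\frac{g_jz^j}{\sqrt j}+\gamma\log|1-z^2|.
\end{equation}
The $g_j$ are independent standard Gaussians, complex in the unitary case and real otherwise. We have $\gamma=0$, $\frac12$, $-\frac12$ in the unitary, orthogonal, and symplectic cases respectively.
\end{lemma}

\subsection{Estimates for the logarithmic potential}

Fix $k$, and write $\mu:=\mu_p^{(k)}$, $\nu:=\nu_{k/n}$, $\eps:=\eps_{n,k}$, and
$$ N:=n-k,\qquad \kappa:=\min\{k,N\},\qquad R:=N/n,\qquad L:=\log(en/k). $$
We will often use
$$ kR\asymp\kappa,\qquad N\eps=R\sqrt\kappa\,L,\qquad \log(2N)\lesssim L+\log\kappa. $$
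The measure $N\nu$ has density $k/(2\pi r(1-r)^2)$ on $\D_R$. Let $\xi_1,\dots,\xi_N$ be the zeros of $F:=p^{(k)}/k!$, and set
$$ v(z):=N\int\log|z-w|\,d(\mu-\nu)(w)=\log|F(z)|-u(z). $$
Here $u$ is deterministic. Direct integration and Stirling's formula give
\begin{equation}\label{eq:u}
 e^{u(z)}=\binom nk r^N\quad(r\ge R),\qquad e^{u(z)}\asymp\kappa^{-1/2}(1-r)^{-k}\quad(r\le R).
\end{equation}

For $0<r\le R$, define
$$ \omega:=\frac k{1-r},\quad \sigma:=\frac{\sqrt{kr}}{1-r},\quad K:=\min\{\omega,N\},\quad d:=\min\Big\{K,\ \Big|\omega-\frac n2\Big|,\ n-\omega\Big\}. $$
For $r>R$, put $K:=N$. Informally, $F(z)$ depends on the coefficients $a_l$ with $l=\omega+O(\sigma)$. Considering $k\le n/2$ and $k>n/2$ separately, we find for $r\le R$ that
\begin{equation}\label{eq:scales}
 \kappa\le K,\qquad \omega-k\le K,\qquad K/\sigma\asymp\sqrt{\kappa R/r}.
\end{equation}

On $\overline{\D}_R$ we approximate $v$ by
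$$ h(z):=X(e^{-1/\sigma+i\theta})-\tfrac14\log\log(e\kappa). $$
By \eqref{eq:X}, $\|\nabla X(w)\|_q\lesssim(1-|w|)^{-1}$. Consequently,
\begin{equation}\label{eq:h}
\begin{gathered}
 \|h(z)\|_q\lesssim\log(2K),\qquad \|\nabla h(z)\|_q\lesssim\frac{\sigma+1}r+\frac1{1-r},\\
 \|h(z)-X(z)\|_q\lesssim\log(2k)\quad\text{if }1/2\le r\le R .
\end{gathered}
\end{equation}

\begin{lemma}[Rough bounds]\label{lem:rough}
There are nonzero integers $j_r$, piecewise constant in $r$, such that the following hold with $\Omega(z):=1+\log_+^2(R/r)+\log^2|\sin(j_r\theta)|$.
\begin{enumerate}[(a)]
\item For $0<r\le1$, we have $\E e^{2v(z)}\le(2K)^C$ and $\|v(z)\|_q\lesssim\log^2(2K)+\Omega(z)$.
\item For $0<r\le R$, we have $\|v(z)-h(z)\|_q\lesssim\min\{\kappa,\log(2K)\}^2+\Omega(z)$.
\end{enumerate}
\end{lemma}

Observe that $[\Omega]_r\lesssim1+\log_+^2(R/r)$.

\begin{lemma}[Sharp bound]\label{lem:sharp}
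Suppose that $0<r\le R$ and
\begin{equation}\label{eq:regular}
 \sigma\ge K^{1/4},\qquad|\sin\theta|\ge\sigma^{-1/2},\qquad d\ge\kappa^{1/8}\sigma.
\end{equation}
Then $\|v(z)-h(z)\|_q\lesssim\log^2(2K/d)+\Omega(z)$.
\end{lemma}

The fourth lemma is deterministic.

\begin{lemma}\label{lem:arg}
If a polynomial has its roots $x_1,\dots,x_n$ on the unit circle, then the zeros $\xi_j$ of its $k$-th derivative satisfy
$$ \sum_{m\ge1}\frac1{m^2}\Big|\sum_j\xi_j^m-\sum_jx_j^m\Big|^2\le\frac{\pi^2k^2}2. $$
\end{lemma}

Let $\mathcal N(\theta)$ count the eigenvalues of $M_n$ with argument in $[0,\theta]$. For $\theta\le\pi$, it is distributed as a sum of independent Bernoulli variables, with mean $n\theta/2\pi+O(1)$ and variance $O(\log n)$; see \cite{MM} and \cite[Chapter 4]{Me}. By Bernstein's inequality and symmetry, $\|\mathcal N(\theta)-n\theta/2\pi\|_q\lesssim\sqrt{\log n}$ on $[0,2\pi]$. For $m\ge1$, the $m$-th Fourier coefficient of this function has modulus $|\sum_jx_j^m|/(2\pi m)$, while that of $v(e^{i\theta})$ has modulus $|\sum_j\xi_j^m|/(2m)$. Parseval's identity and Lemma \ref{lem:arg} therefore give
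\begin{equation}\label{eq:circle}
 \big\|[v]_1\big\|_q\lesssim k+\sqrt{\log n}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}

We will smooth test functions on the scale
$$ \ell(z):=\eps+\kappa^{-1/2}(R-r)_++(r-R)_+ . $$
This function is $1$-Lipschitz. Since $\int(1-r)\,d\nu=(k/N)\log(n/k)$, we have $\int(R-r)\,d\nu\le\min\{R,kL/N\}\lesssim\kappa L/n$, and so $\int\ell\,d\nu\lesssim\eps$. Put $R_1:=\min\{1,2R\}=R+\kappa/n$.

\smallskip
\emph{Step 1: the disk $\D_R$.} We claim that
\begin{equation}\label{eq:step1}
 \int_{\D_R}\|v-h\|_q\,\frac{d^2z}\ell\lesssim N\eps .
\end{equation}
First, $\int_{\D_R}\ell^{-1}d^2z\lesssim R\sqrt\kappa\log(1+N/\kappa)\lesssim N\eps$. Also $\ell^{-1}\le2\sqrt\kappa/R$ on $\D_{R/2}$. Hence $\int_{\D_R}\Omega\,\ell^{-1}d^2z\lesssim N\eps$. By Lemma \ref{lem:rough}(b), this proves the claim for bounded $\kappa$, so assume that $\kappa$ is large.

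We use Lemma \ref{lem:sharp} where \eqref{eq:regular} holds, and Lemma \ref{lem:rough}(b) elsewhere. If $\sigma<K^{1/4}$, then \eqref{eq:scales} gives $K\lesssim(R/r)^2$, so $\log^2(2K)\lesssim\Omega$. If $\sigma\ge K^{1/4}$, the angles with $|\sin\theta|<\sigma^{-1/2}$ add $O(\sigma^{-1/2}\log^2(2K))=O(1)$ to the circular mean. It remains to integrate
$$ \log^2(2K/d)+\log^2(2K)\,\mathbf 1_{\{d<\kappa^{1/8}\sigma\}}. $$
If $\omega<n/4$, then $d=K\ge\kappa^{1/8}\sigma$, and this expression is bounded. On the range $\max\{k,n/4\}\le\omega\le n$, which has length at most $N$, we have $K\asymp N$, $\sigma\lesssim N/\sqrt\kappa$, and
$$ \frac{r\,dr}{\ell}\le\frac R\eps\,\frac{k\,d\omega}{\omega^2}\lesssim\frac{R\sqrt\kappa}L\,\frac{d\omega}N . $$
The integral over this range is thus $\lesssim R\sqrt\kappa\,L^{-1}\big(1+\kappa^{-3/8}\log^2(2N)\big)\lesssim N\eps$. This proves \eqref{eq:step1}.

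\smallskip
\emph{Step 2: the exterior.} By Lemma \ref{lem:rough}(a),
\begin{equation}\label{eq:step2a}
 \int_{R<r<R_1}\|v\|_q\,\frac{d^2z}\ell\lesssim R\,(L^2+\log^2\kappa)\log\Big(1+\frac{\sqrt\kappa}L\Big)\lesssim N\eps.
\end{equation}
We also have
\begin{equation}\label{eq:step2b}
 R\,\big\|[v]_{R_1}\big\|_q\lesssim N\eps .
\end{equation}
Indeed, Lemma \ref{lem:rough}(a) bounds the left side by $CR(L^2+\log^2\kappa)$, which suffices if $L\le2\sqrt\kappa$. Otherwise $\kappa=k$, $R_1=1$, and $k\le\sqrt k\,L$, so \eqref{eq:circle} gives the bound.

There are no zeros outside $\overline{\D}_{R_1}$ unless $R_1=2R<1$. For $r\ge R$, Jensen's inequality and the bound $\binom{n-j}k\le R^j\binom nk$ give
\begin{equation}\label{eq:jensen}
 0\le\sum_j\log_+\frac{|\xi_j|}r=\bar v(r)\le\frac12\sum_{j\ge1}|a_j|^2(R/r)^{2j}.
\end{equation}
Integrating over $r\ge3R/2$, we get $\sum_{|\xi_j|>2R}|\xi_j|\lesssim R\,[p]_{2/3}^2$. By Lemma \ref{lem:limit},
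\begin{equation}\label{eq:step2c}
 \Big\|\sum_{|\xi_j|>R_1}|\xi_j|\Big\|_q\lesssim R\le N\eps .
\end{equation}

\smallskip
\emph{Step 3: test functions.} Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. Take a Whitney partition of unity $(\chi_j)$ subordinate to disks with centers $z_j$ and radii $c\ell(z_j)$. Then $\psi:=\sum_j\varphi(z_j)\chi_j$ satisfies
$$ |\psi-\varphi|\le\ell/4,\qquad|\nabla\psi|\lesssim1,\qquad|\Delta\psi|\lesssim1/\ell . $$
Outside $\D_{R_1}$, replace $\psi$ by the bounded harmonic function with the same boundary values. Its normal derivative on the circle has the same $L^2$ norm as its tangential derivative. So the jump of $\partial_r\psi$ across the circle has bounded root mean square, and Green's formula yields
\begin{equation}\label{eq:green}
 N\int\psi\,d(\mu-\nu)=\frac1{2\pi}\int_{\D_{R_1}}v\,\Delta\psi\,d^2z+O\big(R\,[v]_{R_1}\big).
\end{equation}
On $\D_R$ write $v=(v-h)+h$. Integration by parts gives
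$$ \Big|\int_{\D_R}h\,\Delta\psi\,d^2z\Big|\lesssim\int_{\D_R}|\nabla h|\,d^2z+R\,[h]_R . $$
By \eqref{eq:h}, the $L^q$ norm of the right side is $\lesssim\sqrt\kappa\int_0^R(1-r)^{-1}dr+R\log(2N)\lesssim N\eps$.

At any zero outside $\overline{\D}_{R_1}$ we have $|\varphi-\psi|(\xi_j)\lesssim|\xi_j|$. Moreover,
$$ \int_{\overline{\D}_{R_1}}|\varphi-\psi|\,d(\mu+\nu)\le\frac14\int\ell\,d(\mu+\nu)\le C\eps+\frac14W_1(\mu,\nu). $$
None of these bounds depends on $\varphi$. Take the supremum over $\varphi$, absorb the last term, and apply Minkowski's inequality with \eqref{eq:step1}, \eqref{eq:step2a}, \eqref{eq:step2b}, and \eqref{eq:step2c}. This proves \eqref{eq:upper}.

\smallskip
\emph{Step 4: the lower bound.} Let $\ell_0(z):=r(1-r)_+/(2\sqrt{kR})$. This function is $1$-Lipschitz, because $kR\ge1/2$. The density of $N\nu$ is at most $\ell_0^{-2}$, and
$$ N\int\ell_0\,d\nu=\frac12\sqrt{\frac kR}\int_0^R\frac{r\,dr}{1-r}\asymp N\eps . $$
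Let $z_1,\dots,z_N$ be the zeros of $f$. For $0<\delta\le1/2$, set $\varphi(z):=\min\{\delta\ell_0(z),\min_j|z-z_j|\}$, which is $1$-Lipschitz and vanishes at each $z_j$. On the set $\{|z-z_j|<\delta\ell_0(z)\}$ we have $\ell_0(z)\asymp\ell_0(z_j)$, so this set has $\nu$-measure $O(\delta^2/N)$. With $W:=W_1(\mu_f,\nu)$, we obtain
$$ W\ge\int\varphi\,d\nu\ge\delta\int\ell_0\,d\nu-C\delta^3\int\ell_0\,d\mu_f\ge(\delta-C\delta^3)\int\ell_0\,d\nu-C\delta^3W. $$
Choosing $\delta$ small proves \eqref{eq:lower}. \qed

\subsection{Proof of Theorem \ref{thm:constant}}

We have $W_1(\nu,\nu_0)=\int(1-r)\,d\nu=(k/N)\log(n/k)$, so Theorem \ref{thm:main} settles the case $k\to\infty$. By passing to subsequences, we may assume that $k$ is fixed, and we let constants depend on $k$.

Put $S:=\sum_j(1-|\xi_j|)$. Since $\int_0^1\log\max\{r,x\}\,dr=x-1$ for $0\le x\le1$, we have $S=k\log(n/k)-\int_0^1\bar v(r)\,dr$. Lemma \ref{lem:rough}(a) then gives $\E|S-k\log n|\lesssim1$. Projecting the zeros radially onto the circle shows that
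$$ S\le NW_1(\mu,\nu_0)\le S+\sup_\varphi\sum_j\varphi(\arg\xi_j), $$
where $\varphi$ runs over the $2\pi$-periodic $1$-Lipschitz functions of mean zero. It suffices to show that the supremum has expectation $o(\log n)$.

Fix $0<\tau<1$ and put $\delta(r):=1-r+\eps$. Let $\chi$ be smooth, even, compactly supported, and equal to $1$ near $0$. Let $\chi_0$ be smooth, equal to $0$ on $[0,1/2]$ and to $1$ on $[3/4,1]$. Define
$$ \psi(z):=\chi_0(r)\sum_{m\neq0}\hat\varphi(m)\chi(m\tau\delta(r))e^{im\theta}. $$
Then $\int\psi\,d\nu=0$, $|\nabla\psi|\lesssim1$, and $|\Delta\psi|\le C_\tau/\delta$. By Parseval's identity,
$$ \int_{\D_1}|\Delta\psi|^2\,\delta\,d^2z\le C_\tau\sum_mm^2|\hat\varphi(m)|^2\le C_\tau . $$
Also $|\psi(z)-\varphi(\theta)|\lesssim\tau\delta(r)+\mathbf 1_{\{r<3/4\}}$. By Jensen's formula, the number of zeros in $\D_{3/4}$ is $\lesssim1+|\bar v(7/8)|+|\bar v(3/4)|$, which has bounded expectation. So replacing $\varphi$ by $\psi$ costs $O(1+\tau\log n)$ in expectation.

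We estimate $\sum_j\psi(\xi_j)$ by \eqref{eq:green}, with $R_1=1$. The boundary term is controlled by \eqref{eq:circle}. As $X$ is harmonic, Green's formula and the Cauchy--Schwarz inequality give
$$ \Big|\int_{\D_R}v\,\Delta\psi\,d^2z\Big|\le C[X]_R+C_\tau\Big(\int_{1/2\le r\le R}|v-X|^2\,\frac{d^2z}\delta\Big)^{1/2}. $$
This has expectation at most $C_\tau\sqrt{\log n}$, by \eqref{eq:X}, \eqref{eq:h}, and Lemma \ref{lem:rough}(b).

Finally, let $R\le r\le1$. Then $\bar v(r)\ge0$ by \eqref{eq:jensen}, and $\E v_+\lesssim\log n$ by Lemma \ref{lem:rough}(a). Hence the circular mean of $\E|v|$ is $O(\log n)$. This annulus has area $O(1/n)$ and $|\Delta\psi|\le C_\tau n/\log n$, so it contributes at most $C_\tau$. Letting $n\to\infty$ and then $\tau\to0$ completes the proof. \qed

\section{Proof of Lemma \ref{lem:arg} and Theorem \ref{thm:criterion}}\label{sec:criterion}

\begin{proof}[Proof of Lemma \ref{lem:arg}]
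If a nonconstant polynomial $f$ has all its zeros in the closed unit disk, then $\Re(zf'/f)>0$ for $|z|>1$. By the Gauss--Lucas theorem, this applies at each of the $k$ differentiations. Hence
$$ \sum_j\log(1-\xi_j/z)-\sum_j\log(1-x_j/z) $$
has imaginary part bounded by $\pi k/2$ in modulus for $|z|>1$. Parseval's identity gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By the subsequence characterization of convergence in probability, it suffices to treat deterministic $p_n$. Put $k:=k_n$ and $F:=p_n^{(k)}/k!$, with zeros $\xi_j$, and note that $\binom nk=e^{o(n)}$.

Probability measures on the closed unit disk tend to $\nu_0$ exactly when their integrals of $1-|z|$ and of each $z^m$, $m\ge1$, tend to $0$. By Lemma \ref{lem:arg}, $\mu_{p_n}^{(k)}\to\nu_0$ is thus equivalent to (i) together with $\sum_j(1-|\xi_j|)=o(n)$.

Assume (i). For each $\rho>1$ and $|z|=1$, we have $|p_n(z)|\le|p_n(\rho z)|=\rho^ne^{o(n)}$ uniformly in $z$. Therefore $\max_l|a_l|\le e^{o(n)}$, and $|F|\le e^{o(n)}$ on the unit disk. Let $U(r)$ be the mean of $\frac1n\log|F|$ on the circle of radius $r$. It is nondecreasing and satisfies $\log r\le U(r)\le o(1)$ on $(0,1]$. Moreover,
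$$ \sum_j(1-|\xi_j|)=\log\binom nk-n\int_0^1U(r)\,dr . $$
So this sum is $o(n)$ if and only if $U(r)\to0$ for every $0<r\le1$.

If $U(1/2)\to0$, then (ii) follows from
$$ e^{nU(1/2)}\le n\binom nk2^k\max_{l\ge k}2^{-l}|a_l|. $$
Conversely, under (ii) the maximizing index satisfies $l=o(n)$ and $|a_l|\ge e^{-o(n)}$. The formulas of Vieta and Jensen give $\binom lk|a_l|r^{l-k}\le\binom{n-k}{l-k}e^{nU(r)}$. Hence $U(r)\to0$ for every $0<r\le1$.
\end{proof}

\section{Proof of Lemmas \ref{lem:limit}, \ref{lem:rough}, and \ref{lem:sharp}}\label{sec:lemmas}

\subsection{A Khinchin inequality for the logarithm}

Let $A:=e^{16\pi}$.

\begin{lemma}\label{lem:khinchin}
Let $f=\sum_Sf_S\ne0$ be a finite sum over finite sets $S$ of indices. Suppose that $f_S$ is a linear combination of products $\prod_{j\in S}\alpha_j^\#$, where each $\alpha_j^\#$ is $\alpha_j$ or $\bar\alpha_j$. Set $\Gamma:=\sum_SA^{|S|}\|f_S\|_2^2/\|f\|_2^2$. Then
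$$ \big\|\log(|f|/\|f\|_2)\big\|_q\lesssim\log^2(e\Gamma). $$
\end{lemma}

\begin{proof}
Normalize $\|f\|_2=1$. We first prove the statement with $\alpha_j$ replaced by $e^{i\phi_j}$, where the $\phi_j$ are independent uniform angles. Only the lower tail of $|f|$ needs an argument.

Expanding the fourth power gives $\|a+be^{i\phi_1}+b'e^{-i\phi_1}\|_4^2\le|a|^2+3|b|^2+3|b'|^2$. Induction on the number of variables, as in Bonami's inequality, gives $\|f\|_4^2\le\Gamma$. By the Paley--Zygmund inequality, the set $G:=\{|f|\ge1/2\}$ has measure at least $1/(2\Gamma^2)$. Fix $x>0$, let $G':=\{|f|\le e^{-x}\}$, and suppose that $\delta:=\Prob(G)\Prob(G')>0$.

Let $\phi'$ be independent of $\phi$, with independent coordinates uniform on $[-\pi,\pi]$, and consider the entire function $g(t):=f(\phi+t\phi')$. For $0\le t\le1/2$ and every nonzero integer vector $a$,
$$ \big|\E e^{i(1-t)a\cdot\phi'}\big|=\prod_{a_j\neq0}\frac{|\sin(\pi a_jt)|}{\pi|a_j|(1-t)}\le2t . $$
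Expanding the indicators of $G$ and $G'$ in Fourier series, we get
$$ \Prob(\phi+t\phi'\in G',\ \phi+\phi'\in G)\ge\delta-2t\ge\delta/2\qquad(0\le t\le\delta/4). $$
Let $E:=\{t\in[0,\delta/4]:|g(t)|\le e^{-x}\}$. Averaging in $t$ shows that, with probability at least $\delta/4$, both $|g(1)|\ge1/2$ and $|E|\ge\delta^2/16$.

For complex $|t|\le8$, Parseval's identity in $\phi$ gives $\E|g(t)|^2\le\Gamma$. Hence $\E\sup_{|t|\le7}|g|^2\lesssim\Gamma$ by subharmonicity. Some realization of $g$ therefore has the two properties above and also $\sup_{|t|\le7}|g|^2\le C\Gamma/\delta$.

Cartan's estimate \cite[Lecture 11]{Lev} implies that, if $|g(1)|\ge1/2$ and $|g|\le M$ on $|t|\le7$ with $M\ge1$, then $\sup_E\log|g|\ge-C\log(2M)\log(e/|E|)$ for every measurable $E\subset[0,1]$. Thus $x\lesssim\log^2(e\Gamma/\delta)$, and so $\Prob(G')\le C\Gamma^3e^{-c\sqrt x}$. This proves the statement for angles.

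In general, write $\alpha_j=\rho_je^{i\phi_j}$ or $\alpha_j=\rho_j\cos\phi_j$, with uniform angles independent of $\rho=(\rho_j)$. In the complex case $\rho_j^2$ has law $\mathrm{Beta}(1,j+1)$. In the real case it has law $\mathrm{Beta}(1,j/2)$, with $\rho_0=1$. So $Y_j:=\rho_j^2/\E\rho_j^2$ satisfies $\|\log Y_j\|_q\lesssim1$.

Put $\pi_S:=\|f_S\|_2^2$ and $V_a:=\sum_Sa^{|S|}\pi_S\prod_{j\in S}Y_j$. Given $\rho$, the first part applies with squared norm $V_1$ and with $V_A/V_1$ in place of $\Gamma$. We have $\E V_1=1$ and $\E V_A=\Gamma$. By Jensen's inequality,
$$ \log V_1\ge\sum_S\pi_S\sum_{j\in S}\log Y_j, $$
and the right side has $L^q$ norm $\lesssim\sum_S\pi_S|S|\le\log\Gamma$. Hence $\log V_1$ and $\log V_A$ are $O(\log(e\Gamma))$ in every $L^q$, and the lemma follows.
\end{proof}

\subsection{Linear functionals of the characteristic polynomial}

Let $\mathcal L$ be a deterministic linear functional on polynomials in $\zeta$. Fix $0\le m<n'$, and let $\mathcal F_m$ be generated by $\alpha_0,\dots,\alpha_{m-1}$. Set
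$$ T:=n'-m,\qquad\br l:=\min\{l,T-l\},\qquad b_l:=\mathcal L(\zeta^l\Phi_m^*),\qquad b_l':=\mathcal L(\zeta^l\Phi_m). $$
Put $\beta_l:=|b_l-\eta b'_{T-l}|$, except that in the unitary case with $l\ge1$ we put $\beta_l:=(|b_l|^2+|b'_{T-l}|^2)^{1/2}$. In all cases,
$$ |b_l-\eta b'_{T-l}|/\sqrt2\le\beta_l\le|b_l|+|b'_{T-l}|. $$
Define
$$ V^-:=\beta_0^2+\sum_{l=1}^{T-1}\frac{\beta_l^2}{m+1+\br l},\qquad V^+:=\beta_0^2+\sum_{l=1}^{T-1}\Big(1+\frac{\br l}{m+1}\Big)^A\frac{\beta_l^2}{m+1}. $$

\begin{lemma}\label{lem:functional}
We have $\E[\,|\mathcal LQ_{n'}|^2\mid\mathcal F_m]\lesssim V^+$. On the event $V^->0$,
$$ \E\Big[\,\big|\log(|\mathcal LQ_{n'}|^2/V^+)\big|^q\ \Big|\ \mathcal F_m\Big]^{1/q}\lesssim\log^2(eV^+/V^-). $$
\end{lemma}

\begin{proof}
Expand \eqref{eq:szego} from time $m$ as a sum over paths on the two states $\Phi^*$ and $\Phi$. A path gains a factor $\zeta$ for each time in $[m,n'-1]$ at which it is in state $\Phi$. It gains $-\alpha_j$ or $-\bar\alpha_j$ if it switches state between times $j$ and $j+1$, and it gains $-\eta$ if it is in state $\Phi$ at time $n'-1$.

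Each set $S\subset[m,n'-2]$ of switches gives two complementary paths. Let $l(S)$ be the time spent in state $\Phi$ by the one which starts from $\Phi^*$. Then
$$ \mathcal LQ_{n'}=\sum_S\big(\chi_S\,b_{l(S)}-\eta\,\bar\chi_S\,b'_{T-l(S)}\big),\qquad\chi_S=\pm\prod_{j\in S}\alpha_j^\# . $$
Given $\mathcal F_m$, the terms are orthogonal, with squared norms $\beta_{l(S)}^2\prod_{j\in S}(j+2)^{-1}$. Also, $l(S)=0$ only when $S$ is empty. Put
$$ w_a(l):=\sum_{S:\,l(S)=l}\ \prod_{j\in S}\frac a{j+2},\qquad M:=m+1+\br l . $$
By Lemma \ref{lem:khinchin}, it suffices to prove, for $1\le l<T$, that
$$ w_1(l)\gtrsim\frac1M,\qquad w_A(l)\lesssim\frac1{m+1}\Big(\frac M{m+1}\Big)^A . $$

A single switch gives $w_1(l)\ge1/(m+1+T-l)$. This suffices unless $m+1+l<T/4$. In that case the sets $\{j,j+l\}$ with $m\le j\le2m+l$ give $w_1(l)\ge1/(4M)$.

For the upper bound, choose a state in which the path spends time $\br l$. Call a maximal time interval spent in that state a \emph{visit}. The switches are the endpoints of the visits, and the length of the first visit is determined by the other visits. For a given length, the sum of its weight over all positions is at most
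$$ \frac A{m+2}+\sum_{j\ge m}\frac{A^2}{(j+2)^2}\lesssim\frac1{m+1}. $$
The other visits which begin with a switch before $M$ have all their switches in $[m,2M)$. Summing over them gives a factor of at most
$$ \prod_{m\le j<2M}\Big(1+\frac A{j+2}\Big)\lesssim\Big(\frac M{m+1}\Big)^A. $$
The remaining visits have length at most $\br l$, and one of them may end at time $n'-1$. Summing over them gives a factor of at most
$$ \exp\Big(\sum_{j\ge M}\frac{A^2\br l}{(j+2)^2}+\frac{A\br l}M\Big)\lesssim1 . $$
The product of these three bounds is the required estimate.
\end{proof}

\subsection{Comparison with the Gaussian field}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
Let $x_j:=\|\Phi_j^*(z)\|_q^2$ and $y_j:=\|\Phi_j(z)\|_q^2$. By the $2$-uniform smoothness of $L^q$, we have $\|Y+\alpha Y'\|_q^2\le\|Y\|_q^2+C\|\alpha\|_q^2\|Y'\|_q^2$ when $\alpha$ is symmetric and independent of $(Y,Y')$. Hence
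$$ x_{j+1}\le x_j+\frac{Cy_j}{j+2},\qquad y_{j+1}\le r^2y_j+\frac{Cx_j}{j+2}. $$
With $b:=C/(1-r^2)$, the quantity $x_j+by_j/(j+2)$ grows by a factor of at most $1+Cb/(j+2)^2$ at each step. So $x_j$ is bounded and $y_j\to0$. The martingale $\Phi_j^*$ therefore converges, and $Q_j\to\Phi_\infty^*$ for any choice of $\eta$.

For $\U(j)$ and $\Or(j)$, the traces of the powers $M_j^m$ converge jointly in law to $\sqrt m\,g_m$, with an added $1$ for even $m$ in the orthogonal case \cite{DS}. Each Taylor coefficient of $\det(I-zM_j^{-1})=\exp(-\sum_mz^m\operatorname{tr}M_j^{-m}/m)$ is a polynomial in finitely many traces. This identifies the law of $\Phi^*_\infty$ and gives \eqref{eq:X}.
\end{proof}

Write $\Psi_m:=\Phi_m^*/D$.

\begin{lemma}\label{lem:compare}
Let $m\ge1$, and let $\varrho\ne0$ be a deterministic finite measure on $\{|\zeta|\le e^{-1/(32m)}\}$. Then $\int|\Psi_m|^2d\varrho\approx\int e^{2X}d\varrho$.
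\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:functional} to evaluation at such a point $\zeta$, and let the degree $n'$ tend to infinity. Since $|\Phi_m(\zeta)|\le|\Phi_m^*(\zeta)|$, we have $V^\pm\asymp|\Phi_m^*(\zeta)|^2$ for large $n'$. By Fatou's lemma, given $\mathcal F_m$, the ratio $Y(\zeta):=e^{2X(\zeta)}/|\Psi_m(\zeta)|^2$ has bounded mean, and its logarithm has bounded moments.

The ratio of the two integrals is an average of $Y$ against an $\mathcal F_m$-measurable probability measure. It therefore has bounded mean. By Jensen's inequality, its logarithm is at least the corresponding average of $\log Y$.
\end{proof}

We need the following facts about critical chaos. Fix a smooth positive definite function $\mathsf k\ge0$, supported in $[-1,1]$, with $\mathsf k(0)=1$. Let $G_t(x)$ be the centered Gaussian field with independent increments in $t$ and spatial covariance $\int_1^{e^t}\mathsf k(y(x-x'))\,dy/y$. Put
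$$ \mathcal W_t:=\sqrt{1+t}\int_{-1}^1e^{\sqrt2G_t(x)-t}\,dx . $$

\begin{theorem}[Duplantier--Rhodes--Sheffield--Vargas \cite{DRSV1,DRSV2}]\label{thm:DRSV}
As $t\to\infty$, $\mathcal W_t$ converges in probability to an almost surely positive limit. Moreover, $\sup_t\E\mathcal W_t^{1/2}<\infty$.
\end{theorem}

\begin{lemma}\label{lem:chaos}
Let $\lambda\ge1$, and let $Y$ be a continuous Gaussian field on $[-1,1]$ with mean $O(1)$ and covariance $-2\log(|x-x'|+1/\lambda)+O(1)$. Then $\mathcal W:=\lambda^{-1}\sqrt{\log(e\lambda)}\int_{-1}^1e^Y$ satisfies $\E\mathcal W^{1/2}+\E\mathcal W^{-\delta}\lesssim1$ for an absolute $\delta>0$.
\end{lemma}

\begin{proof}
Take $t=\log\lambda$. The covariances of $Y$ and $\sqrt2G_t$ differ by $O(1)$. Kahane's inequality \cite{Kah} says that the expectation of a convex function of the integral of a normalized Gaussian exponential increases with the covariance. Apply it to $-x^{1/2}$ and $x^{-\delta}$, after adding to $\sqrt2G_t$ an independent Gaussian constant of bounded variance. It then suffices to bound $\E\mathcal W_t^{-\delta}$.

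By Theorem \ref{thm:DRSV}, there is $c>0$ with $\Prob(\mathcal W_t\ge c)\ge1/2$ for all $t\ge0$. For $1\le s\le t$, the field $G_t-G_s$ has the law of $G_{t-s}(e^s\,\cdot)$ and range of dependence $e^{-s}$. Choose $\lfloor e^s/2\rfloor$ intervals of length $2e^{-s}$ in $[-1,1]$, separated by $e^{-s}$. They give independent copies $\mathcal W^{(j)}$ of $\mathcal W_{t-s}$ with
$$ \mathcal W_t\ge e^{-2s+\sqrt2\min G_s}\max_j\mathcal W^{(j)}. $$
For $s>\max\{t,1\}$, use instead $\mathcal W_t\ge e^{-s+\sqrt2\min G_t}$. The inequalities of Dudley and Borell give $\Prob(\min G_{s'}<-Cs)\le e^{-s}$ whenever $s\ge\max\{s',1\}$. Thus $\Prob(\mathcal W_t<e^{-Cs})\lesssim e^{-s}$ for all $s\ge1$, uniformly in $t$.
\end{proof}

For $s\ge\sigma$, define
\begin{align*}
 Z(s)&:=\sigma\int_{|\phi-\theta|\le\pi}\frac{|\Psi_m(e^{-1/s+i\phi})|^2}{(1+\sigma|\phi-\theta|)^{100}}\,d\phi,\\
 Z_0(s)&:=\sigma\int_{|\phi-\theta|\le1/\sigma}|\Psi_m(e^{-1/s+i\phi})|^2\,d\phi,
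\end{align*}
and let $H:=\exp X(e^{-1/\sigma+i\theta})$.

\begin{lemma}\label{lem:mass}
If $\sigma$ is large, $\sigma\le s\le m\le\sigma^4$, and $|\sin\theta|\ge\sigma^{-1/2}$, then
$$ Z(s)\approx Z_0(s)\approx H^2\,\frac{s/\sigma}{\sqrt{\log(es/\sigma)}} . $$
\end{lemma}

\begin{proof}
By Lemma \ref{lem:compare}, we may replace $|\Psi_m|^2$ by $e^{2X}$. The covariance of $X$ is $-\frac12\log|1-\zeta\bar w|$, with an added term $-\frac12\log|1-\zeta w|$ in the non-unitary cases. In particular,
\begin{equation}\label{eq:expX}
 \E e^{\pm2X(\zeta)}\lesssim(1-|\zeta|)^{-3}.
\end{equation}
For integers $|j|\le\sqrt\sigma/4$, let $\theta_j:=\theta+2j/\sigma$ and $z_j:=e^{-1/\sigma+i\theta_j}$. In the sector covered by the arcs $|\phi-\theta_j|\le1/\sigma$, and at radii at least $e^{-1/\sigma}$, both the mean of $X$ and the added covariance term are constant up to $O(1)$. Hence Lemma \ref{lem:chaos}, with $\lambda=s/\sigma$, applies to
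$$ Y_j(x):=2X(e^{-1/s+i(\theta_j+x/\sigma)})-2X(z_j). $$
Denote the normalized integral by $\mathcal W_{(j)}$. The case $j=0$ proves the claim for $Z_0$.

Since $Z\gtrsim Z_0$, only an upper bound for $Z$ remains. The difference $\Delta_j:=X(z_j)-X(z_0)$ has mean $O(1)$ and variance $\log(1+|j|)+O(1)$. By subadditivity and the Cauchy--Schwarz inequality,
$$ \E\Big(\sum_j\frac{e^{2\Delta_j}\mathcal W_{(j)}}{(1+|j|)^{100}}\Big)^{1/4}\lesssim\sum_j(1+|j|)^{-25+1/4}\lesssim1 . $$
This handles the arcs. Elsewhere the weight in $Z$ is $O(\sigma^{-50})$. By \eqref{eq:expX}, that part $Z'$ of $Z$ satisfies $\E(Z'/H^2)^{1/2}\lesssim(\sigma^{-49}s^3\sigma^3)^{1/2}\le1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rough}}

For the rest of the paper, take
$$ \mathcal Lf:=(f/D)^{(k)}(z)/k!, $$
so that $\mathcal LQ_{n'}=F(z)$.

\smallskip
\emph{Part (a).} We apply Lemma \ref{lem:functional} with $m=0$. Put $c_l:=\binom lkz^{l-k}$, with $c_l=0$ for $l<k$. The largest of $|c_0|,\dots,|c_n|$ occurs at $l_0=\lfloor\omega\rfloor$ if $r\le R$, and at $l_0=n$ otherwise. We claim that
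\begin{equation}\label{eq:c}
 |c_{l_0}|\ge(2K)^{-C}e^{u},\qquad\sum_{l\le n}\big(1+\min\{l,n-l\}\big)^{A+1}|c_l|\le(2K)^Ce^{u}.
\end{equation}
For $r\ge R$, this holds because $|c_n|=e^u$ and only the indices $l\ge n-N$ contribute. For $r\le R$, the numbers $(1-r)^{k+1}|c_l|$ form a negative binomial law for $l-k$. Its moment of any fixed integer order $j$ is $O(K^j)$, since $\omega-k\le K$. In particular its largest atom is $\gtrsim1/K$. We also have $\min\{l,n-l\}\le\kappa+l-k$ for $l\ge k$, and $1/(1-r)\le1+K$. Together with \eqref{eq:u}, these facts prove \eqref{eq:c}.

In the symplectic case, $(\zeta^l-\zeta^{T-l})/D=\zeta^l+\zeta^{l+2}+\dots+\zeta^{n-l}$ for $l<T/2$. So in all cases
$$ \beta_l\le2\sum_{\br l\le j\le n-\br l}|c_j|, $$
and \eqref{eq:c} gives $V^+\le(2K)^Ce^{2u}$.

Put $l_1:=l_0$ if $l_0\ne n/2$, and $l_1:=l_0+1$ otherwise. In the second case $R\ge1/2$ and $|c_{l_1}|\ge r|c_{l_0}|$. Let $j_r:=n-2l_1\neq0$ and $l:=\min\{l_1,n-l_1\}\le K+1$. For a suitable sign, $|c_l\pm c_{n-l}|$ is $\lesssim\beta_l$, or $\lesssim\beta_l+\beta_{l+2}$ in the symplectic case. Comparing arguments shows that $|c_l\pm c_{n-l}|\ge|c_{l_1}||\sin(j_r\theta)|$. Hence
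$$ V^-\ge(2K)^{-C}\min\{1,r/R\}^2\sin^2(j_r\theta)\,e^{2u}, $$
and Lemma \ref{lem:functional} proves (a).

\smallskip
\emph{Part (b).} Part (a) and \eqref{eq:h} give the bound $\log^2(2K)+\Omega$, which suffices if $K\le8\kappa$. Otherwise $\kappa=k$ and $y:=1-r<1/8$. By \eqref{eq:h}, it is then enough to show that $\|v(z)-X(z)\|_q\lesssim k^2$.

Take $m:=\lfloor1/(8y)\rfloor$, so that $1/16\le my\le1/8$ and $km\le n/8$. Let $Y$ be the mean of $|\Psi_m|^2$ on the circle $|\zeta-z|=y/2$. On this circle, $X(\zeta)-X(z)$ is Gaussian with bounded mean and variance. Lemma \ref{lem:compare} and the inequalities of Markov and Jensen give
$$ Y\approx e^{2X(z)}\approx|\Psi_m(z)|^2. $$
By Cauchy's estimate, $|b_l|+|b_l'|\le C^ky^{-k}e^{-ly/2}Y^{1/2}$. Hence $V^+\le C^ky^{-2k}Y$.

By Leibniz's rule, $z^{-l}b_l$ is a polynomial in $l$ of degree $k$, with leading coefficient $z^{-k}\Psi_m(z)/k!$. Likewise, $z^lb'_{T-l}$ is a polynomial in $l$ of degree at most $k$. If $\mathsf S$ denotes the shift $l\mapsto l+m$, it follows that
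$$ (\mathsf S-z^m)^k(\mathsf S-z^{-m})^{k+1}(b_l-\eta b'_{T-l})=z^{l+km-k}m^k(z^m-z^{-m})^{k+1}\Psi_m(z). $$
We use this for $0\le l<m$. Since $r^m$ is bounded away from $0$ and $1$, and $(2k+2)m\le T$,
$$ V^-\gtrsim\frac1{km}\sum_{l<(2k+2)m}\beta_l^2\ge c^ky^{-2k}|\Psi_m(z)|^2 . $$
Lemma \ref{lem:functional} and \eqref{eq:u} now give $\|v(z)-X(z)\|_q\lesssim k^2$. \qed

\subsection{Proof of Lemma \ref{lem:sharp}}

By Lemma \ref{lem:rough}(b), we may assume that $\kappa$ exceeds a large absolute constant. Then $\sigma$ and $kr$ are large as well. Set
$$ m:=\lfloor d/10\rfloor,\qquad\lambda:=\frac m\sigma,\qquad P:=(1-r)^{-k-1},\qquad\Theta:=\frac{P^2H^2}{\sigma^2\sqrt{\log(e\lambda)}}. $$
By \eqref{eq:scales} and \eqref{eq:regular}, we have $m\le K\le\sigma^4$ and $\kappa^{1/8}\lesssim\lambda\lesssim\sqrt{\kappa R/r}$. By \eqref{eq:u}, $P/\sigma\asymp e^u\sqrt{R/r}$. Therefore
\begin{equation}\label{eq:Theta}
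 \tfrac12\log\Theta=u(z)+h(z)+O\big(1+\log(R/r)\big).
\end{equation}
Our task is to compare $V^\pm$ with $\Theta$.

\smallskip
\emph{Step 1: the kernel.} For $r<\rho<1$, Cauchy's formula reads
\begin{equation}\label{eq:cauchy}
 b_l=\frac1{2\pi i}\oint_{|\zeta|=\rho}\frac{\zeta^l\,\Psi_m(\zeta)}{(\zeta-z)^{k+1}}\,d\zeta .
\end{equation}
The same holds for $b_l'$, with $\Phi_m/D$ in place of $\Psi_m$. We use these formulas to define $b_l$ and $b'_l$ for all $l\in\mathbb Z$.

Let $\zeta=e^{\tau+i\phi}$ with $|\tau|\le1/\sigma$ and $|\phi-\theta|\le\pi$. Then $e^\tau-r\asymp1-r$. The function $\omega\tau-k\log(e^\tau-r)$ has derivative $0$ at $\tau=0$ and second derivative $O(\sigma^2)$. Hence
$$ \frac{|\zeta|^\omega}{|\zeta-z|^{k+1}}\asymp P\Big(1+\frac{re^\tau|e^{i\phi}-e^{i\theta}|^2}{(e^\tau-r)^2}\Big)^{-(k+1)/2}. $$
The fraction in parentheses is $\asymp\sigma^2|\phi-\theta|^2/k$. Since $k\ge100$, we get
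\begin{equation}\label{eq:kernel}
 P\,\mathbf 1_{\{|\phi-\theta|\le1/\sigma\}}\lesssim\frac{|\zeta|^\omega}{|\zeta-z|^{k+1}}\lesssim\frac P{(1+\sigma|\phi-\theta|)^{100}} .
\end{equation}
Put $\Xi:=P^2Z(m)/(\sigma m)$ and $\Xi_0:=P^2Z_0(m)/(\sigma m)$. Lemma \ref{lem:mass} says that $\Xi\approx\Xi_0\approx\Theta$. Parseval's identity on the circle $\rho=e^{-1/m}$ gives
\begin{equation}\label{eq:parseval}
 \Xi_0\lesssim\frac1m\sum_{l\in\mathbb Z}|b_l|^2e^{2(l-\omega)/m}\lesssim\Xi .
\end{equation}
The upper bound also holds for $b'$.

\smallskip
\emph{Step 2: indices far from $\omega$.} For $l\ge\omega$, take $\rho=e^{-1/\sigma}$ in \eqref{eq:cauchy}. By \eqref{eq:kernel} and the Cauchy--Schwarz inequality,
$$ |b_l|+|b_l'|\lesssim e^{-(l-\omega)/\sigma}(P/\sigma)Z(\sigma)^{1/2}. $$
For $l<\omega$, move the contour to $|\zeta|=e^{1/\sigma}$. There both $|\Phi_m^*/D|$ and $|\Phi_m/D|$ are at most $|\zeta|^m|\Psi_m(1/\bar\zeta)|$. Thus
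$$ |b_l-e_l|+|b_l'-e_l'|\lesssim e^{(l+m-\omega)/\sigma}(P/\sigma)Z(\sigma)^{1/2}, $$
where $-e_l$ and $-e'_l$ are the sums of the residues of the two integrands at $\pm1$. These vanish outside the symplectic case. By \eqref{eq:kernel} and \eqref{eq:regular}, for all $l$,
$$ |e_l|+|e'_l|\lesssim e_*:=P\sigma^{-50}\big(|\Phi_m(1)|+|\Phi_m(-1)|\big). $$
In the symplectic case, $\zeta^l\Phi_m^*-\zeta^{T-l}\Phi_m$ vanishes at $\pm1$, so $e_l=e'_{T-l}$. Consequently the residues contribute to $\beta_l$ only when exactly one of $l$ and $T-l$ is less than $\omega$. This forces $\br l\le K+2$.

Define
$$ I:=[\omega-2m,\ \omega+m],\qquad\mathcal E_1:=e^{-2\lambda}(P/\sigma)^2Z(\sigma),\qquad\mathcal E_2:=Ke_*^2 . $$
We have shown that, for $l\notin I$,
\begin{equation}\label{eq:tail}
 |b_l-e_l\mathbf 1_{\{l<\omega\}}|^2+|b'_l-e'_l\mathbf 1_{\{l<\omega\}}|^2\lesssim\mathcal E_1\,e^{-2\dist(l,I)/\sigma}.
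\end{equation}

\smallskip
\emph{Step 3: bounds for $V^\pm$.} Since $d\ge10m$, the interval $I$ lies in $[1,T-1]$ and is disjoint from $T-I$. Moreover, $\br l\lesssim K+\dist(l,I)$. We use \eqref{eq:parseval} for indices in $I$ and \eqref{eq:tail} for the others, and recall that only $O(K)$ indices carry residues. This gives
$$ V^+\lesssim(K/m)^A(\Xi+\mathcal E_1+\mathcal E_2). $$
By \eqref{eq:tail}, and because $\lambda\ge2$, the indices outside $I$ contribute $O(\mathcal E_1+\mathcal E_2)$ to the middle expression in \eqref{eq:parseval}. For $l\in I$ we also have $|b'_{T-l}|^2\lesssim\mathcal E_1+\mathcal E_2$. Therefore
$$ V^-\gtrsim\frac1K\sum_{l\in I}|b_l-\eta b'_{T-l}|^2\gtrsim\frac mK\big(\Xi_0-C_0(\mathcal E_1+\mathcal E_2)\big) $$
for an absolute constant $C_0$.

Let $\mathcal G\in\mathcal F_m$ be the event $\{2C_0(\mathcal E_1+\mathcal E_2)\le\Xi_0\}$. On $\mathcal G$,
$$ (m/K)\,\Xi_0\lesssim V^-\le V^+\lesssim(K/m)^A\,\Xi . $$
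Lemma \ref{lem:functional}, the relation $\Xi\approx\Xi_0\approx\Theta$, and \eqref{eq:Theta} now yield
$$ \|(v(z)-h(z))\mathbf 1_{\mathcal G}\|_q\lesssim\log^2(2K/d)+\Omega(z). $$

\smallskip
\emph{Step 4: the exceptional event.} By Lemma \ref{lem:mass}, $\mathcal E_1\approx e^{-2\lambda}\sqrt{\log(e\lambda)}\,\Xi_0$. Hence $\Prob(4C_0\mathcal E_1>\Xi_0)\lesssim\lambda^{-q}$.

From \eqref{eq:szego} we find $\E|\Phi_m(\pm1)|^2=(m+2)/2$. Together with \eqref{eq:expX} and $m\le K\le\sigma^4$, this gives $\E(\mathcal E_2/\Theta)^{1/2}\lesssim1/\sigma$. Therefore
$$ \Prob(4C_0\mathcal E_2>\Xi_0)\le\Prob(\mathcal E_2>\Theta/\sigma)+\Prob(\Xi_0<4C_0\Theta/\sigma)\lesssim(\log\sigma)^{-q}. $$
Recall that $\lambda\gtrsim\kappa^{1/8}$ and $\sigma\ge K^{1/4}$. Since $q$ is arbitrary, we conclude that $\Prob(\mathcal G^c)\lesssim\min\{\kappa,\log(2K)\}^{-4q}$. By Lemma \ref{lem:rough}(b),
$$ \|(v(z)-h(z))\mathbf 1_{\mathcal G^c}\|_q\le\|v(z)-h(z)\|_{2q}\,\Prob(\mathcal G^c)^{1/(2q)}\lesssim\Omega(z). $$
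Adding this to the bound from Step 3 proves the lemma. \qed

\end{document}
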